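\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{q1}{Question~1}
\newtheorem*{q2}{Question~2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\wkd}{\mathrm{w}\diamondsuit}
\newcommand{\dlim}[1]{\lim\nolimits^{#1}}

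\title{Nonvanishing second derived limits without guessing principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The published proofs that a derived limit $\dlim{n}\A$ of the Marde\v{s}i\'c--Prasolov system is nonzero for some $n\geq2$ all assume a form of $\diamondsuit$ or $\clubsuit$. We remove such assumptions in degree two. If $\fd=\aleph_2$, then $\dlim{2}\A\neq0$ as soon as $\fb=\aleph_2$, or $2^{\aleph_0}<2^{\aleph_2}$, or $\square(\omega_2)$ holds. In particular, $\ZFC$ proves that if $2^{\aleph_0}\leq\aleph_2$, then $\dlim{2}\A$ vanishes exactly when $\fd=\aleph_1$. We also show that $\dlim{2}\A\neq0$ whenever $\fb=\fd=\kappa\geq\aleph_2$ and $\square(\kappa)$ holds. It follows that the existence of a scale, together with the additivity of strong homology on locally compact separable metric spaces, is equiconsistent with a weakly compact cardinal.
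\end{abstract}

\maketitle

\section{Introduction}

Whether the derived functors of the inverse limit vanish on a given uncountable system often depends on the ambient model of set theory. This paper concerns the most studied example of this phenomenon. We show that its second derived limit is nonzero under much weaker hypotheses than those used so far, and we deduce that one of the known vanishing theorems requires a large cardinal.

For $f\in\baire$, put
\[
  I_f=\{(n,m)\in\omega\times\omega\mid m<f(n)\}.
\]
Given an abelian group $H$, the groups $\bigoplus_{I_f}H$ and the restriction maps between them form an inverse system $\A[H]$ over $(\baire,\leq)$. We write $\A$ for $\A[\Z]$. Interest in these systems has two main sources.
\begin{itemize}
  \item By work of Marde\v{s}i\'c and Prasolov \cite{mp}, strong homology can be additive on closed subsets of Euclidean spaces only if $\dlim{n}\A=0$ for every $n\geq1$.
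  \item By work of Clausen and Scholze \cite[Lecture 4]{cs}, the vanishing of all the groups $\dlim{n}\A[H]$, $n\geq1$, governs certain Ext computations for condensed abelian groups.
\end{itemize}
There are two standard ways to make all of these groups vanish.
\begin{itemize}
  \item Bergfalk and Lambie-Hanson \cite{blh} obtain $\dlim{n}\A=0$ for all $n\geq1$ by a Hechler iteration of weakly compact length. Their model has a \emph{scale}, that is, it satisfies $\fb=\fd$. Bannister, Bergfalk, and Moore \cite{bbm} prove that, in this model, strong homology is additive on locally compact separable metric spaces.
  \item Bergfalk, Hru\v{s}\'ak, and Lambie-Hanson \cite{bhlh} obtain the vanishing of all $\dlim{n}\A$ without large cardinals by adding Cohen reals, and Bannister \cite{ban_cohen} extends this to all coefficients. These models have no scale.
\end{itemize}
As for nonvanishing, Dow, Simon, and Vaughan \cite{dsv} show that $\fd=\aleph_1$ implies $\dlim{1}\A\neq0$. The analogous results in higher degrees carry additional hypotheses.
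\begin{itemize}
  \item Bergfalk \cite{bergfalk} derives $\dlim{2}\A\neq0$ from $\fb=\fd=\aleph_2$ and $\diamondsuit(S^2_1)$. Veli\v{c}kovi\'c and Vignati \cite{vv} treat all degrees, using weak diamonds.
  \item Casarosa and Lambie-Hanson \cite{clh} show that $\fd=\aleph_n$ implies $\dlim{n}\A[H]\neq0$ when $H$ is free of rank $\aleph_n$. For $H=\Z$ they assume $\wkd(S^{k+1}_k)$ for all $k<n$; Bannister \cite{ban_wd} dispenses with the instance $k=0$. They also obtain $\dlim{2}\A\neq0$ from a scale of length $\kappa$ and a stationary $S\subseteq S^\kappa_{\omega_1}$ for which both $\square(\kappa,S)$ and $\wkd(S)$ hold. Bannister and Moore \cite{bm} combine these constructions with $\dlim{1}\A\neq0$.
  \item Casarosa \cite{casarosa} derives $\dlim{2}\A\neq0$ from $\fd=2^{\aleph_0}=\aleph_2$ and $\clubsuit(S^2_1)$, and gives a version of the result on long scales in which $\wkd(S)$ is replaced by a weak form of $\clubsuit(S)$.
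\end{itemize}

As Casarosa points out in \cite{casarosa}, the literature contains no nonvanishing theorem in degree above one, with integer coefficients, that is free of guessing hypotheses. The first case to consider is the following.

\begin{q1}
  Does $\fd=\aleph_2$ imply $\dlim{2}\A\neq0$?
\end{q1}

We show that the answer is positive if $2^{\aleph_0}=\aleph_2$, and that a counterexample would require large cardinals.

\begin{thma}
  Suppose that $\fd=\aleph_2$. Then $\dlim{2}\A\neq0$, provided that at least one of the following holds:
  \begin{enumerate}
    \item $\fb=\aleph_2$;
    \item $2^{\aleph_0}<2^{\aleph_2}$;
    \item $\square(\omega_2)$.
  \end{enumerate}
  In particular, if $2^{\aleph_0}\leq\aleph_2$, then $\dlim{2}\A=0$ if and only if $\fd=\aleph_1$.
\end{thma}

The last sentence follows from clause (2), since Goblot's theorem gives $\dlim{2}\A=0$ when $\fd=\aleph_1$. Together with \cite{dsv}, it shows that $2^{\aleph_0}\leq\aleph_2$ makes one of $\dlim{1}\A$ and $\dlim{2}\A$ nonzero, as asked in \cite[Question 7.3]{bhlh}, and it decides the second group completely. We have not been able to answer Question~1 in full. By Theorem~A, a model answering it negatively must have $\fb=\aleph_1$ and $2^{\aleph_0}=2^{\aleph_2}$, and its $\omega_2$ must be weakly compact in $L$.

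Our second question comes from comparing the two vanishing theorems above.

\begin{q2}
  Are large cardinals needed to make the derived limits of $\A$ vanish in a model with a scale?
\end{q2}

They are, and the hypothesis of \cite{blh} is exactly the right one.

\begin{thmb}
  If $\fb=\fd=\kappa\geq\aleph_2$ and $\square(\kappa)$ holds, then $\dlim{2}\A\neq0$. Consequently, the following are equiconsistent over $\ZFC$:
  \begin{enumerate}
    \item there is a weakly compact cardinal;
    \item $\fb=\fd>\aleph_1$ and $\dlim{2}\A=0$;
    \item $\fb=\fd$ and $\dlim{n}\A=0$ for all $n\geq1$;
    \item $\fb=\fd$ and strong homology is additive on the class of locally compact separable metric spaces.
  \end{enumerate}
\end{thmb}

Let us describe the methods and the plan of the paper. The large-coefficient argument of \cite{clh} works because, below a closure point, a trivialization uses only a small part of the coefficient group. We use large \emph{integers} in place of a large group. Below a closure point $\delta$, a trivialization is dominated by functions of index less than $\delta$. If the family takes much larger values at $\delta$, then the $\delta$th function of the trivialization must approximate those values. Thus we need only bound a trivialization, and never have to guess it.

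Section \ref{sec: coherence} explains how to prescribe values of a coherent family. Section \ref{sec: obstructions} supplies two patterns of values that no single function can approximate. In Section \ref{sec: characteristics} we prove clauses (1) and (2) of Theorem~A, using the ascending sequences of \cite{clh} and a counting argument adapted from \cite{casarosa}. Section \ref{sec: squares} contains the proofs of Theorem~B and of clause (3) of Theorem~A. The former builds a coherent family along a $\square(\kappa)$-sequence, with no reserved stationary set. The latter combines Todorcevic's walks \cite{tod_pairs} with a decomposition in the style of Milner and Rado \cite{mr}.

\subsection{Notation and conventions}

We write $S^\kappa_{\omega_1}$ for the set of ordinals below $\kappa$ of cofinality $\omega_1$, and $S^2_1$ for $S^{\omega_2}_{\omega_1}$. For a set of ordinals $C$, $\Lim(C)$ is the set of nonzero $\alpha\in C$ with $\sup(C\cap\alpha)=\alpha$. ``Countable'' includes ``finite'', and ``almost all'' means ``all but finitely many''. For $f,g\in\baire$, $f<^*g$ means that $f(n)<g(n)$ for almost all $n$, and similarly for $\leq^*$. A \emph{scale} is a $<^*$-increasing sequence that is cofinal in $(\baire,\leq^*)$. If $\fb=\fd$, there is a scale of length $\fd$, and $\fd$ is regular.

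Sums of partial functions are taken on the intersection of their domains, and $\varphi=^*\chi$ means that $\varphi$ and $\chi$ agree at almost all points of their common domain. If $\varphi$ is an integer-valued function whose domain is contained in some $I_f$, we define $\|\varphi\|\in\baire$ by
\[
  \|\varphi\|(n)=\max\{|\varphi(n,m)|\mid (n,m)\in\dom(\varphi)\},
\]
where $\max\emptyset=0$. Once a sequence $\langle f_\alpha\mid\alpha<\kappa\rangle$ in $\baire$ is fixed, we abbreviate $I_{f_\alpha}$ to $I_\alpha$.

\section{Coherence, triviality, and ladders}\label{sec: coherence}

In this section we recall the combinatorial description of $\dlim{2}\A$ and set up a general recursive construction. Fix a sequence $\langle f_\alpha\mid\alpha<\kappa\rangle$ of distinct elements of $\baire$.

\subsection{Coherent families}

\begin{definition}
  Let $X\subseteq\kappa$.
  \begin{enumerate}
    \item A \emph{$1$-family on $X$} has the form $\langle t_\alpha\colon I_\alpha\to\Z\mid\alpha\in X\rangle$. It is \emph{coherent} if $t_\alpha=^*t_\beta$ for all $\alpha,\beta\in X$. It is \emph{trivial} if there is $\chi\colon\omega\times\omega\to\Z$ with $\chi=^*t_\alpha$ for all $\alpha\in X$.
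    \item A \emph{$2$-family on $X$} has the form $\Phi=\langle\varphi_{\alpha\beta}\colon I_\alpha\cap I_\beta\to\Z\mid\alpha<\beta\text{ in }X\rangle$. It is \emph{coherent} if $\varphi_{\alpha\beta}+\varphi_{\beta\gamma}=^*\varphi_{\alpha\gamma}$ for all $\alpha<\beta<\gamma$ in $X$. A \emph{trivialization} of $\Phi$ is a $1$-family $\Psi=\langle\psi_\alpha\mid\alpha\in X\rangle$ with $\varphi_{\alpha\beta}=^*\psi_\beta-\psi_\alpha$ for all $\alpha<\beta$ in $X$. We call $\Phi$ \emph{trivial} if it has one.
  \end{enumerate}
\end{definition}

Both parts of the next fact can be found in \cite[Section 2]{clh}. The second is a case of the version of Goblot's theorem given in \cite[Proposition 2.7]{clh}.

\begin{fact}\label{fact: basic}
  \begin{enumerate}
    \item If $\langle f_\alpha\mid\alpha<\kappa\rangle$ is cofinal in $(\baire,\leq^*)$, then $\dlim{2}\A=0$ if and only if every coherent $2$-family on $\kappa$ is trivial.
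    \item Every coherent $1$-family on a countable set is trivial. Every coherent $2$-family on a set of size at most $\aleph_1$ is trivial.
  \end{enumerate}
\end{fact}

\begin{definition}
  A \emph{bound} for a $1$-family $\langle\psi_\alpha\mid\alpha<\kappa\rangle$ is a function $b\colon\kappa\to\kappa$ such that $\|\psi_\alpha\|<^*f_{b(\alpha)}$ for every $\alpha<\kappa$.
\end{definition}

If the sequence of the $f_\alpha$ is cofinal, then every $1$-family on $\kappa$ has a bound.

\subsection{Ladders}

For the rest of this section, $\kappa=\omega_2$.

\begin{definition}\label{def: ladder}
  A \emph{ladder at} $\delta\in S^2_1$ is a sequence $\langle(v_i,y_i)\mid i<\omega_1\rangle$ for which there is a $\subseteq$-increasing sequence $\langle X_i\mid i<\omega_1\rangle$ of countable sets with union $\delta$ such that, for all $i<\omega_1$,
  \begin{enumerate}
    \item $v_i<\delta$, and $y_i$ is an infinite subset of $I_{v_i}\cap I_\delta$;
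    \item $v_j\in X_i$ for all $j<i$;
    \item $y_i\cap I_\alpha$ is finite for all $\alpha\in X_i$.
  \end{enumerate}
\end{definition}

Note that (1) and (3) imply $v_i\notin X_i$.

\begin{remark}\label{rem: sets}
  Let $\langle v_i\mid i<\omega_1\rangle$ be strictly increasing and cofinal in $\delta$, and enumerate $\delta$ as $\{\alpha_j\mid j<\omega_1\}$. The sets
  \[
    X_i=(\{\alpha_j\mid j<i\}\cap v_i)\cup\{v_j\mid j<i\}
  \]
  are countable and increasing, have union $\delta$, and satisfy (2). Moreover, $X_i\subseteq v_i$. So, to obtain a ladder with the given $v_i$, it is enough to find, for each $i$ and each countable $X\subseteq v_i$, an infinite $y\subseteq I_{v_i}\cap I_\delta$ that has finite intersection with $I_\alpha$ for all $\alpha\in X$.
\end{remark}

The values of a coherent family along ladders are completely free.

\begin{lemma}\label{lem: prescribe}
  Fix a ladder $\langle(v^\delta_i,y^\delta_i)\mid i<\omega_1\rangle$ at each $\delta\in S^2_1$. To every system $\tau=\langle\tau^\delta_i\colon y^\delta_i\to\Z\mid\delta\in S^2_1,\ i<\omega_1\rangle$ one can assign a coherent $2$-family $\Phi^\tau$ on $\omega_2$ in such a way that
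  \begin{enumerate}
    \item the restriction of $\Phi^\tau$ to $\delta$ depends only on the $\tau^\gamma_i$ with $\gamma<\delta$;
    \item if $\Psi$ is a trivialization of $\Phi^\tau$, then, for all $\delta\in S^2_1$ and $i<\omega_1$,
    \[
      \psi_\delta-\tau^\delta_i=^*\psi_{v^\delta_i}\quad\text{on }y^\delta_i.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  We define $\langle\varphi_{\alpha\delta}\mid\alpha<\delta\rangle$ by recursion on $\delta$. All choices are made by means of a fixed well-ordering, which ensures (1). Suppose that we have a coherent $2$-family on $\delta$. By Fact \ref{fact: basic}, it has a trivialization $\langle\rho_\alpha\mid\alpha<\delta\rangle$. We will choose a coherent $1$-family $\langle t_\alpha\mid\alpha<\delta\rangle$ and let $\varphi_{\alpha\delta}$ be the restriction of $t_\alpha-\rho_\alpha$ to $I_\alpha\cap I_\delta$. Any such choice preserves coherence, since for $\alpha<\beta<\delta$ we have, on $I_\alpha\cap I_\beta\cap I_\delta$,
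  \[
    \varphi_{\alpha\beta}+\varphi_{\beta\delta}=^*(\rho_\beta-\rho_\alpha)+(t_\beta-\rho_\beta)=^*t_\alpha-\rho_\alpha=\varphi_{\alpha\delta}.
  \]

  If $\delta\notin S^2_1$, let every $t_\alpha$ be $0$. Otherwise, drop the superscript $\delta$, let the sets $X_i$ be as in Definition \ref{def: ladder}, and proceed by recursion on $i<\omega_1$. Before stage $i$, we have a coherent $1$-family on $\bigcup_{j<i}(X_j\cup\{v_j\})$, which is a subset of $X_i$. Let $\chi$ witness its triviality. Redefine $\chi$ on $y_i$ to be $\tau_i+\rho_{v_i}$. By Definition \ref{def: ladder}(3), the new $\chi$ is still a witness. Put $t_\alpha=\chi\restriction I_\alpha$ for each $\alpha\in X_i\cup\{v_i\}$ not yet treated. This includes $\alpha=v_i$, and the enlarged family is coherent.

  At the end we have $\varphi_{v_i\delta}\restriction y_i=\tau_i$ for all $i<\omega_1$, and (2) follows.
\end{proof}

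\section{Obstructions to uniformization}\label{sec: obstructions}

We now give the two patterns of values that we will prescribe. Fix a bijection $\pi\colon\omega\times\omega\to\omega$.

The first pattern is a variant of the perfect Luzin gaps of \cite{tod_gaps}. For $f,M\in\baire$, let $\tau_{f,M}\colon\omega\times\omega\to\omega$ be zero outside the graph of $f$, and put
\[
  \tau_{f,M}(n,f(n))=2M(n)\cdot\pi\bigl(f(n+1),M(n+1)\bigr).
\]
Say that a partial function $\chi$ from $\omega\times\omega$ to $\Z$ \emph{approximates} $(f,M)$ if, for almost all $n$, the point $x=(n,f(n))$ is in $\dom(\chi)$ and $|\chi(x)-\tau_{f,M}(x)|<M(n)$.

\begin{lemma}\label{lem: luzin}
  Each $\chi$ approximates only countably many pairs $(f,M)$.
\end{lemma}

\begin{proof}
  Otherwise there are $k<\omega$ and distinct pairs $(f,M)$ and $(f',M')$ that agree up to and including $k$, and for both of which the defining inequality holds at every $n\geq k$. Let $n+1$ be the first place at which the pairs differ, so that $n\geq k$. Let $x=(n,f(n))=(n,f'(n))$. As $M(n)=M'(n)$, the numbers $\tau_{f,M}(x)$ and $\tau_{f',M'}(x)$ differ by at least $2M(n)$. But each is at distance less than $M(n)$ from $\chi(x)$.
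\end{proof}

The second pattern can be placed on arbitrary infinite sets, but requires $\fb=\aleph_1$. The argument is of a kind familiar from Todorcevic's work on unbounded chains \cite{tod_partition}.

\begin{lemma}\label{lem: unbounded}
  Suppose that $\fb=\aleph_1$ and that $\langle y_i\mid i<\omega_1\rangle$ is a sequence of infinite subsets of $\omega\times\omega$. Then there are functions $r_i\colon y_i\to\omega$ such that, for every $\chi\colon\bigcup_i y_i\to\Z$, only countably many $i$ satisfy $\chi(x)\geq r_i(x)$ for almost all $x\in y_i$.
\end{lemma}

\begin{proof}
  Let $\langle g_i\mid i<\omega_1\rangle$ be $<^*$-increasing and unbounded. Enumerate $y_i$ injectively as $\langle x_{i,k}\mid k<\omega\rangle$, and put
  \[
    r_i(x_{i,k})=g_i(k)+\pi(x_{i,k+1}).
  \]
  Suppose that $\chi$ is a counterexample. Then there are an uncountable $B\subseteq\omega_1$ and $k_0<\omega$ such that $x_{i,k_0}$ is the same for all $i\in B$, and $\chi(x_{i,k})\geq r_i(x_{i,k})$ for all $i\in B$ and $k\geq k_0$.

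  Let $F_k=\{x_{i,k}\mid i\in B\}$. If $k\geq k_0$ and $F_k$ is finite, then $\pi(x_{i,k+1})\leq\max\chi[F_k]$ for all $i\in B$, so $F_{k+1}$ is finite. Hence $F_k$ is finite for all $k\geq k_0$, and $g_i(k)\leq\max\chi[F_k]$ for all such $k$ and all $i\in B$. Thus $\{g_i\mid i\in B\}$ is bounded. This is impossible, since $B$ is cofinal in $\omega_1$.
\end{proof}

\section{Nonvanishing from cardinal characteristics}\label{sec: characteristics}

In this section we prove the first two clauses of Theorem~A. We begin with clause (1).

\begin{theorem}\label{thm: b2}
  If $\fb=\fd=\aleph_2$, then $\dlim{2}\A\neq0$.
\end{theorem}

\begin{proof}
  Let $\langle f_\alpha\mid\alpha<\omega_2\rangle$ be a scale. The graph of $f_\gamma$ has finite intersection with $I_\alpha$ when $\alpha\leq\gamma$, and is almost contained in $I_\alpha$ when $\alpha>\gamma$.

  Given $\delta\in S^2_1$, let $\langle\gamma_i\mid i<\omega_1\rangle$ be strictly increasing and cofinal in $\delta$. Let $v^\delta_i=\gamma_i+1$, and let $y^\delta_i$ be the part of the graph of $f_{\gamma_i}$ lying in $I_{\gamma_i+1}\cap I_\delta$. By Remark \ref{rem: sets}, this is a ladder. Let $\tau^\delta_i$ be the restriction of $\tau_{f_{\gamma_i},f_\delta}$ to $y^\delta_i$.

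  Suppose that $\Psi$ is a trivialization of $\Phi^\tau$. Let $b$ be a bound for $\Psi$, and choose $\delta\in S^2_1$ closed under $b$. Then $\|\psi_{\gamma_i+1}\|<^*f_\delta$ for all $i<\omega_1$. By Lemma \ref{lem: prescribe}(2), $\psi_\delta$ approximates each of the pairs $(f_{\gamma_i},f_\delta)$, contrary to Lemma \ref{lem: luzin}.
\end{proof}

Without a scale, we obtain ladders from an ascending sequence. The next two lemmas are essentially contained in \cite[Sections 3 and 4]{clh}; we include the short proofs.

\begin{lemma}\label{lem: hit}
  For every infinite set $z$ contained in some $I_f$, there is $h_z\in\baire$ such that $z\cap I_g$ is infinite whenever $g$ is nondecreasing and $g\not\leq^*h_z$.
\end{lemma}

\begin{proof}
  For each $n$, choose $(n',m)\in z$ with $n'\geq n$, and let $h_z(n)=m$. If $g$ is nondecreasing and $g(n)>h_z(n)$, then $(n',m)\in I_g$.
\end{proof}

\begin{lemma}\label{lem: ascending}
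  Suppose that $\fd=\aleph_2$. There is a cofinal sequence $\langle f_\alpha\mid\alpha<\omega_2\rangle$ of distinct nondecreasing functions such that, for every $\delta\in S^2_1$, every strictly increasing sequence $\langle v_i\mid i<\omega_1\rangle$ cofinal in $\delta$ can be expanded to a ladder $\langle(v_i,y_i)\mid i<\omega_1\rangle$ at $\delta$. If $\fb=\aleph_1$, we may also require that $\{f_\alpha\mid\alpha<\omega_1\}$ be unbounded.
\end{lemma}

\begin{proof}
  Let $\langle d_\alpha\mid\alpha<\omega_2\rangle$ be a dominating family. If $\fb=\aleph_1$, arrange that its first $\omega_1$ members form an unbounded set. Recursively choose a nondecreasing $f_\delta\geq d_\delta$ that is not $\leq^*$-below any of the following functions:
  \begin{itemize}
    \item $\max_{\alpha\in F}f_\alpha$, for finite $F\subseteq\delta$;
    \item $h_z$, where $z=I_v\setminus\bigcup_{\alpha\in F}I_\alpha$ for some $v<\delta$ and finite $F\subseteq v$.
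  \end{itemize}
  Each such $z$ is infinite by the first requirement at stage $v$. There are at most $\aleph_1$ functions to avoid, so $f_\delta$ exists. By Lemma \ref{lem: hit}, the set $(I_\delta\cap I_v)\setminus\bigcup_{\alpha\in F}I_\alpha$ is infinite whenever $v<\delta$ and $F\subseteq v$ is finite.

  Given a countable $X\subseteq v$, write $X$ as an increasing union of finite sets $F_k$, and choose distinct points $x_k\in(I_\delta\cap I_v)\setminus\bigcup_{\alpha\in F_k}I_\alpha$. Then $\{x_k\mid k<\omega\}$ is as required in Remark \ref{rem: sets}.
\end{proof}

If $2^{\aleph_0}<2^{\aleph_2}$, then $2^{\aleph_0}<2^{\aleph_1}$ or $2^{\aleph_1}<2^{\aleph_2}$. Clause (2) of Theorem~A therefore follows from the next two theorems. In the first, we count patterns as in \cite{casarosa}, but we do so modulo dominated errors. This is what makes $\clubsuit$ unnecessary.

\begin{theorem}\label{thm: count1}
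  If $\fd=\aleph_2$ and $2^{\aleph_0}<2^{\aleph_1}$, then $\dlim{2}\A\neq0$.
\end{theorem}

\begin{proof}
  Take the sequence from Lemma \ref{lem: ascending}, and fix a ladder at each $\delta\in S^2_1$. Consider one such $\delta$, with ladder $\langle(v_i,y_i)\mid i<\omega_1\rangle$. Each $y_i$ meets infinitely many columns, and $|\delta|<\fd$. We can therefore choose $g_i\colon y_i\to\omega$ such that $\|g_i\|\not\leq^*f_\alpha+f_{\alpha'}$ for all $\alpha,\alpha'<\delta$.

  Say that $\chi\colon I_\delta\to\Z$ \emph{fits} $s\in{}^{\omega_1}2$ if, for every $i<\omega_1$, there is $\alpha<\delta$ with $\|\chi-s(i)g_i\|\leq^*f_\alpha$. By the choice of the $g_i$, each $\chi$ fits at most one $s$. Since $2^{\aleph_0}<2^{\aleph_1}$, there is an $s_\delta$ that no $\chi$ fits. Put $\tau^\delta_i=s_\delta(i)g_i$.

  Suppose that $\Psi$ is a trivialization of $\Phi^\tau$. Choose $\delta\in S^2_1$ closed under a bound for $\Psi$. By Lemma \ref{lem: prescribe}(2), $\psi_\delta$ fits $s_\delta$, a contradiction.
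\end{proof}

\begin{theorem}\label{thm: count2}
  If $\fd=\aleph_2$ and $2^{\aleph_1}<2^{\aleph_2}$, then $\dlim{2}\A\neq0$.
\end{theorem}

\begin{proof}
  By Theorem \ref{thm: b2}, we may assume that $\fb=\aleph_1$. Take the sequence from Lemma \ref{lem: ascending}, with $\{f_\alpha\mid\alpha<\omega_1\}$ unbounded. Fix a ladder at each $\delta\in S^2_1$, and let the functions $r^\delta_i\colon y^\delta_i\to\omega$ be given by Lemma \ref{lem: unbounded}. For $s\colon S^2_1\to2$, let $\Phi^s$ be the family that Lemma \ref{lem: prescribe} assigns to the system $\tau^\delta_i=s(\delta)r^\delta_i$.

  Suppose that every $\Phi^s$ has a trivialization $\Psi^s$. There are only $2^{\aleph_1}$ many $1$-families on $\omega_1$. Hence there are $s\neq s'$ such that $\psi^s_\alpha=\psi^{s'}_\alpha$ for all $\alpha<\omega_1$. Let $\delta$ be the first point at which $s$ and $s'$ differ, say $s(\delta)=1$ and $s'(\delta)=0$. Then $\Phi^s$ and $\Phi^{s'}$ agree on $\delta$.

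  We claim that $\psi^s_v=^*\psi^{s'}_v$ for all $v<\delta$. We may assume that $v\geq\omega_1$. Let $z\subseteq I_v$ be the set on which the two functions differ. For each $\alpha<\omega_1$ we have $\psi^s_v-\psi^s_\alpha=^*\psi^{s'}_v-\psi^{s'}_\alpha$, so $z\cap I_\alpha$ is finite. Since $\{f_\alpha\mid\alpha<\omega_1\}$ is unbounded, Lemma \ref{lem: hit} shows that $z$ is finite.

  Now Lemma \ref{lem: prescribe}(2) gives $\psi^s_\delta-\psi^{s'}_\delta=^*r^\delta_i$ on $y^\delta_i$ for every $i<\omega_1$. This contradicts the choice of the $r^\delta_i$.
\end{proof}

\section{Nonvanishing from squares}\label{sec: squares}

We now prove Theorem~B and the last clause of Theorem~A.

\begin{definition}
  Let $\kappa\geq\aleph_2$ be regular. A \emph{$\square(\kappa)$-sequence} is a sequence $\langle C_\beta\mid\beta<\kappa\rangle$ such that
  \begin{enumerate}
    \item $C_0=\emptyset$, $C_{\beta+1}=\{\beta\}$, and $C_\beta$ is club in $\beta$ for limit $\beta$;
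    \item $C_\delta=C_\beta\cap\delta$ whenever $\delta\in\Lim(C_\beta)$;
    \item there is no club $D\subseteq\kappa$ with $D\cap\delta=C_\delta$ for all $\delta\in\Lim(D)$.
  \end{enumerate}
  The principle $\square(\kappa)$ states that such a sequence exists. A \emph{gap} of $C_\beta$ is a pair $\eta<\varepsilon$ of consecutive elements of $C_\beta$. The gap \emph{meets} a set $E$ if $E\cap(\eta,\varepsilon]\neq\emptyset$.
\end{definition}

If $\square(\kappa)$ fails for a regular $\kappa\geq\aleph_2$, then $\kappa$ is weakly compact in $L$ \cite{tod_pairs}. We use clause (3) only through the following standard observation; compare the treatment of amenable sequences in \cite{br}.

\begin{lemma}\label{lem: gaps}
  If $\langle C_\beta\mid\beta<\kappa\rangle$ is a $\square(\kappa)$-sequence and $E\subseteq\kappa$ is club, then there is $\beta<\kappa$ such that uncountably many gaps of $C_\beta$ meet $E$.
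\end{lemma}

\begin{proof}
  Suppose not. For $\beta\in S^\kappa_{\omega_1}$, choose $\alpha_\beta<\beta$ above $\min C_\beta$ and above all gaps of $C_\beta$ that meet $E$. Then $E\cap(\alpha_\beta,\beta)\subseteq\Lim(C_\beta)$. By Fodor's lemma, $\alpha_\beta$ has a constant value $\alpha$ on a stationary set $S$. Given $\gamma<\gamma'$ in $E\setminus(\alpha+1)$, take $\beta\in S$ above $\gamma'$. Then $C_\gamma=C_\beta\cap\gamma=C_{\gamma'}\cap\gamma$. So $D=\bigcup\{C_\gamma\mid\gamma\in E\setminus(\alpha+1)\}$ is a club that violates clause (3).
\end{proof}

\subsection{Long scales}

\begin{theorem}\label{thm: scale}
  If $\fb=\fd=\kappa\geq\aleph_2$ and $\square(\kappa)$ holds, then $\dlim{2}\A\neq0$.
\end{theorem}

\begin{proof}
  Fix a scale $\langle f_\alpha\mid\alpha<\kappa\rangle$ and a $\square(\kappa)$-sequence $\langle C_\beta\mid\beta<\kappa\rangle$. Note that $I_\alpha\subseteq^*I_\beta$ for $\alpha\leq\beta$. We will define functions $\varphi_{\alpha\beta}$ on all of $\omega\times\omega$, for $\alpha\leq\beta<\kappa$. Our $2$-family will consist of their restrictions to the sets $I_\alpha\cap I_\beta$.

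  The definition is by recursion on $\beta$. Put $\varphi_{\beta\beta}=0$. Next define $\varphi_{\varepsilon\beta}$ for $\varepsilon\in C_\beta$, by recursion on $\varepsilon$.
  \begin{itemize}
    \item If $\varepsilon=\min C_\beta$ or $\varepsilon\in\Lim(C_\beta)$, let $\varphi_{\varepsilon\beta}=0$.
    \item If $\eta<\varepsilon$ is a gap of $C_\beta$, let
    \[
      \varphi_{\varepsilon\beta}(x)=
      \begin{cases}
        \varphi_{\eta\beta}(x)-\varphi_{\eta\varepsilon}(x) & \text{if } x\in I_\eta,\\
        \tau_{f_\eta,f_\varepsilon}(x)-\varphi_{\eta+1,\varepsilon}(x) & \text{if } x\notin I_\eta.
      \end{cases}
    \]
  \end{itemize}
  Finally, for $\alpha\in\beta\setminus C_\beta$, let
  \begin{equation}\label{eq: step}
    \varphi_{\alpha\beta}=\varphi_{\alpha\varepsilon}+\varphi_{\varepsilon\beta},\qquad\text{where }\varepsilon=\min(C_\beta\setminus\alpha).
  \end{equation}
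  Equation \eqref{eq: step} holds trivially for $\alpha\in C_\beta$ as well.

  For $\varepsilon\in C_\beta$, the function $\varphi_{\varepsilon\beta}$ is determined by $C_\beta\cap(\varepsilon+1)$. It follows that
  \begin{equation}\label{eq: cohere}
    \varphi_{\eta\delta}=\varphi_{\eta\beta}\qquad\text{whenever }\delta\in\Lim(C_\beta)\text{ and }\eta\in C_\beta\cap\delta.
  \end{equation}

  \begin{claim}
    For all $\alpha\leq\gamma\leq\beta<\kappa$, we have $\varphi_{\alpha\gamma}+\varphi_{\gamma\beta}=^*\varphi_{\alpha\beta}$ on $I_\alpha$.
  \end{claim}

  \begin{proof}
    We argue by induction on $\beta$, and may assume that $\alpha<\gamma<\beta$. We first show, by induction on $\varepsilon$, that
    \begin{equation}\label{eq: club}
      \varphi_{\eta\varepsilon}+\varphi_{\varepsilon\beta}=^*\varphi_{\eta\beta}\text{ on }I_\eta,\qquad\text{for all }\eta\leq\varepsilon\text{ in }C_\beta.
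    \end{equation}
    This is clear for $\eta=\varepsilon$, so let $\eta<\varepsilon$. If $\varepsilon\in\Lim(C_\beta)$, then $\varphi_{\varepsilon\beta}=0$ and \eqref{eq: cohere} applies. Otherwise, let $\eta'\geq\eta$ be the predecessor of $\varepsilon$ in $C_\beta$. Since $I_\eta\subseteq^*I_{\eta'}$, we have, on $I_\eta$,
    \[
      \varphi_{\eta\varepsilon}+\varphi_{\varepsilon\beta}
      =^*\varphi_{\eta\varepsilon}-\varphi_{\eta'\varepsilon}+\varphi_{\eta'\beta}
      =^*\varphi_{\eta\eta'}+\varphi_{\eta'\beta}
      =^*\varphi_{\eta\beta}.
    \]
    Here the second step uses the claim for $\varepsilon<\beta$, and the third uses \eqref{eq: club} for $\eta'$.

    Now let $\eta=\min(C_\beta\setminus\alpha)$ and $\varepsilon=\min(C_\beta\setminus\gamma)$. Using \eqref{eq: step}, the claim for $\varepsilon$, and \eqref{eq: club}, we obtain, on $I_\alpha$,
    \begin{align*}
      \varphi_{\alpha\gamma}+\varphi_{\gamma\beta}
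      &=\varphi_{\alpha\gamma}+\varphi_{\gamma\varepsilon}+\varphi_{\varepsilon\beta}
      =^*\varphi_{\alpha\varepsilon}+\varphi_{\varepsilon\beta}\\
      &=^*\varphi_{\alpha\eta}+\varphi_{\eta\varepsilon}+\varphi_{\varepsilon\beta}
      =^*\varphi_{\alpha\eta}+\varphi_{\eta\beta}=\varphi_{\alpha\beta}.\qedhere
    \end{align*}
  \end{proof}

  So the family is coherent. Suppose that it has a trivialization $\Psi$. Let $b$ be a bound for $\Psi$, and let $E$ be the club of limit ordinals closed under $b$. By Lemma \ref{lem: gaps}, fix $\beta$ such that uncountably many gaps of $C_\beta$ meet $E$.

  Let $\eta<\varepsilon$ be one of these gaps. Then $b(\eta+1)<\varepsilon$, so $\|\psi_{\eta+1}\|<^*f_\varepsilon$. By \eqref{eq: step} and the definition of $\varphi_{\varepsilon\beta}$, the function $\varphi_{\eta+1,\beta}$ equals $\tau_{f_\eta,f_\varepsilon}$ outside $I_\eta$. The graph of $f_\eta$ is disjoint from $I_\eta$ and is almost contained in $I_{\eta+1}\cap I_\beta$. Hence
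  \[
    \psi_\beta(x)-\tau_{f_\eta,f_\varepsilon}(x)=\psi_{\eta+1}(x)
  \]
  for almost all $x$ in that graph, and $\psi_\beta$ approximates $(f_\eta,f_\varepsilon)$. Distinct gaps give distinct pairs, so this contradicts Lemma \ref{lem: luzin}.
\end{proof}

\begin{proof}[Proof of Theorem~B]
  The first assertion is Theorem \ref{thm: scale}. If $\kappa$ is weakly compact, then (4) holds after a finite support iteration of Hechler forcing of length $\kappa$, by \cite{blh,bbm}. By \cite{mp}, (4) implies (3). By \cite{dsv}, (3) implies $\fd>\aleph_1$, and hence (2). Finally, if (2) holds, then $\square(\fd)$ fails by Theorem \ref{thm: scale}, so $\fd$ is weakly compact in $L$.
\end{proof}

\subsection{Square at $\omega_2$ without a scale}

When $\fb=\aleph_1$, no single function need dominate a trivialization below $\delta$, and we must bound its members one at a time. The following theorem lets us do this. Its conclusion is a relative of the onto mapping principles of \cite{ir} and of the function-guessing principle in \cite{casarosa}. The essential point is that the sets $Z_\delta$ have order type $\omega_1$, so that they can carry ladders.

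\begin{theorem}\label{thm: guess}
  Assume $\square(\omega_2)$. Then there is a sequence $\langle(Z_\delta,W_\delta)\mid\delta\in S^2_1\rangle$ such that
  \begin{enumerate}
    \item $Z_\delta$ is a cofinal subset of $\delta$ of order type $\omega_1$, and $W_\delta\colon Z_\delta\to[\omega_2]^{\leq\aleph_0}$;
    \item for every $b\colon\omega_2\to\omega_2$, there is $\delta\in S^2_1$ such that $b(v)\in W_\delta(v)$ for uncountably many $v\in Z_\delta$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Fix a $\square(\omega_2)$-sequence $\langle C_\beta\mid\beta<\omega_2\rangle$. For $v<w<\omega_2$, let $\Tr(v,w)$ be the set of ordinals strictly between $v$ and $w$ on the walk from $w$ to $v$. That is, with $w'=\min(C_w\setminus v)$, we put $\Tr(v,w)=\emptyset$ if $w'=v$, and $\Tr(v,w)=\{w'\}\cup\Tr(v,w')$ otherwise.

  If $\delta\leq w$ is a limit ordinal, then there is a finite set $F$ such that
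  \begin{equation}\label{eq: walk}
    \Tr(v,w)=F\cup\Tr(v,\delta)\qquad\text{for all sufficiently large }v<\delta.
  \end{equation}
  This is proved by induction on $w$. If $w=\delta$ or $\delta\in\Lim(C_w)$, then $C_w\cap\delta=C_\delta$ and we may take $F=\emptyset$. Otherwise, for all sufficiently large $v<\delta$, the first step from $w$ towards $v$ is $\min(C_w\setminus\delta)$, and the induction hypothesis applies to this ordinal.

  For $0<\varepsilon<\omega_2$, fix a surjection $e_\varepsilon\colon\omega_1\to\varepsilon$. For $v<w<\omega_2$ and $\xi<\omega_1$, define the countable set
  \[
    W_{w,\xi}(v)=\bigcup\{e_\varepsilon[\xi]\mid\varepsilon\in\Tr(v,w)\text{ and }v\in e_\varepsilon[\xi]\}.
  \]
  In the rest of the proof, $b$ ranges over functions from $\omega_2$ to $[\omega_2]^{\leq\aleph_0}$. Put
  \[
    Y_{w,\xi}(b)=\{v<w\mid b(v)\subseteq W_{w,\xi}(v)\}.
  \]
  Enlarging the values of $b$ can only shrink this set. By \eqref{eq: walk}, the following hold for every limit $\delta\leq w$.
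  \begin{itemize}
    \item[(a)] Every sufficiently large $v<\delta$ that lies in $Y_{\delta,\xi}(b)$ also lies in $Y_{w,\xi}(b)$.
    \item[(b)] If $\cf(\delta)=\omega_1$, then $Y_{\delta,\xi}(b)$ and $Y_{w,\xi}(b)$ agree on a final segment of $\delta$.
  \end{itemize}
  For (b), note that the countable set $\delta\cap\bigcup_{\varepsilon\in F}e_\varepsilon[\xi]$ is bounded in $\delta$.

  \begin{claim}\label{claim: wide}
    For every $b$, there are $w$ and $\xi$ such that $Y_{w,\xi}(b)$ is uncountable.
  \end{claim}

  \begin{proof}
    Let $E$ be the club of limit ordinals $\gamma$ such that $b(v)\subseteq\gamma$ for all $v<\gamma$. Given $\alpha<\omega_2$, apply Lemma \ref{lem: gaps} to $E\setminus(\alpha+1)$ to obtain $\beta$. Let $\eta_k<\varepsilon_k$, for $k<\omega$, be the first $\omega$ gaps of $C_\beta$ that meet $E\setminus(\alpha+1)$, and let $\delta=\sup_k\varepsilon_k$. Then $\delta>\alpha$ and $\delta\in\Lim(C_\beta)$, so these are also gaps of $C_\delta$.

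    Let $v_k=\eta_k+1$. Since the $k$th gap meets $E$, we have $\{v_k\}\cup b(v_k)\subseteq\varepsilon_k$, and $\varepsilon_k\in\Tr(v_k,\delta)$. Choose $\xi<\omega_1$ such that $\{v_k\}\cup b(v_k)\subseteq e_{\varepsilon_k}[\xi]$ for all $k$. Then $Y_{\delta,\xi}(b)$ contains every $v_k$, so it is cofinal in $\delta$.

    As $\alpha$ was arbitrary, there is a single $\xi$ such that $Y_{\delta,\xi}(b)$ is cofinal in $\delta$ for $\aleph_2$ many limit ordinals $\delta$. Let $w$ lie above $\aleph_1$ of them. By (a), $Y_{w,\xi}(b)$ is cofinal in each of these, and is therefore uncountable.
  \end{proof}

  Call a set $Z\subseteq\eta$ \emph{thin in} $\eta$ if $Z\cap\gamma$ is countable for all $\gamma<\eta$. If $\eta<\omega_2$ and $\cf(\eta)\neq\omega_1$, then every set that is thin in $\eta$ is countable.

  \begin{claim}\label{claim: thin}
    There are sets $Z_{\delta,\xi}$ thin in $\delta$, for $\delta\in S^2_1$ and $\xi<\omega_1$, such that for every $b$ some $Z_{\delta,\xi}\cap Y_{\delta,\xi}(b)$ is uncountable.
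  \end{claim}

  \begin{proof}
    Let $c_0=\emptyset$ and $c_{\eta+1}=\{\eta\}$. For limit $\eta<\omega_2$, let $c_\eta$ be a club in $\eta$ of order type $\cf(\eta)$. Define subsets of $\eta$ by
    \[
      P^0_\eta=c_\eta,\qquad P^{n+1}_\eta=c_\eta\cup\bigcup_{\varepsilon\in c_\eta}\bigl(P^n_\varepsilon\setminus\sup(c_\eta\cap\varepsilon)\bigr).
    \]
    Then $\eta=\bigcup_{n<\omega}P^n_\eta$, by induction on $\eta$. Indeed, if $v\in\eta\setminus c_\eta$ and $\varepsilon=\min(c_\eta\setminus v)$, then $\sup(c_\eta\cap\varepsilon)\leq v<\varepsilon$, so $v\in P^n_\varepsilon$ implies $v\in P^{n+1}_\eta$.

    Suppose that the claim fails. We construct a pointwise $\subseteq$-increasing sequence $\langle b_n\mid n<\omega\rangle$ such that, for all $\eta\leq w<\omega_2$ and $\xi<\omega_1$,
    \begin{itemize}
      \item[$(\mathrm{i})_n$] $P^n_\eta\cap Y_{w,\xi}(b_n)$ is thin in $\eta$;
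      \item[$(\mathrm{ii})_n$] $P^n_\eta\cap Y_{w,\xi}(b_{n+1})$ is countable.
    \end{itemize}
    Any $b_0$ satisfies $(\mathrm{i})_0$. Assume that $(\mathrm{i})_n$ holds, and apply the failure of the claim to the sets $Z_{\delta,\xi}=P^n_\delta\cap Y_{\delta,\xi}(b_n)$. This gives a function $b_{n+1}$, which we may take to contain $b_n$ pointwise, such that $P^n_\delta\cap Y_{\delta,\xi}(b_{n+1})$ is countable for all $\delta\in S^2_1$ and all $\xi$.

    We check $(\mathrm{ii})_n$. By $(\mathrm{i})_n$, the set $P^n_\eta\cap Y_{w,\xi}(b_{n+1})$ is thin in $\eta$. This suffices if $\cf(\eta)\neq\omega_1$. If $\cf(\eta)=\omega_1$, then by (b) the set agrees on a final segment of $\eta$ with the countable set $P^n_\eta\cap Y_{\eta,\xi}(b_{n+1})$, so it is again countable.

    We check $(\mathrm{i})_{n+1}$. For $\gamma<\eta$, we have
    \[
      P^{n+1}_\eta\cap\gamma\subseteq(c_\eta\cap\gamma)\cup\bigcup\{P^n_\varepsilon\mid\varepsilon\in c_\eta,\ \varepsilon\leq\min(c_\eta\setminus\gamma)\}.
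    \]
    The set $c_\eta\cap\gamma$ is countable, so only countably many $\varepsilon$ occur here. By $(\mathrm{ii})_n$, each $P^n_\varepsilon$ has countable intersection with $Y_{w,\xi}(b_{n+1})$. This completes the construction.

    Let $b(v)=\bigcup_n b_n(v)$. For all $w$ and $\xi$,
    \[
      Y_{w,\xi}(b)\subseteq\bigcup_{n<\omega}\bigl(P^n_w\cap Y_{w,\xi}(b_{n+1})\bigr),
    \]
    and the right-hand side is countable. This contradicts Claim \ref{claim: wide}.
  \end{proof}

  It remains to merge the sets given by Claim \ref{claim: thin}. For $\delta\in S^2_1$, let $\langle\gamma_\xi\mid\xi<\omega_1\rangle$ be strictly increasing and cofinal in $\delta$, and put
  \[
    Z_\delta=\bigcup_{\xi<\omega_1}\bigl(\{\gamma_\xi\}\cup(Z_{\delta,\xi}\setminus\gamma_\xi)\bigr),\qquad
    W_\delta(v)=\bigcup\{W_{\delta,\xi}(v)\mid\gamma_\xi\leq v\}.
  \]
  Then $Z_\delta$ is thin and cofinal in $\delta$, and each $W_\delta(v)$ is countable, so (1) holds. If $Z_{\delta,\xi}\cap Y_{\delta,\xi}(b)$ is uncountable, then so is its part above $\gamma_\xi$, by thinness. Applying Claim \ref{claim: thin} to functions whose values are singletons now gives (2).
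\end{proof}

The next theorem completes the proof of Theorem~A.

\begin{theorem}\label{thm: final}
  Suppose that $\fd=\aleph_2$ and that the conclusion of Theorem \ref{thm: guess} holds. Then $\dlim{2}\A\neq0$.
\end{theorem}

\begin{proof}
  By Theorem \ref{thm: b2}, we may assume that $\fb=\aleph_1$. Take the sequence from Lemma \ref{lem: ascending}. For $\delta\in S^2_1$, expand the increasing enumeration of $Z_\delta$ to a ladder $\langle(v^\delta_i,y^\delta_i)\mid i<\omega_1\rangle$, and let the functions $r^\delta_i\colon y^\delta_i\to\omega$ be given by Lemma \ref{lem: unbounded}. Choose $M^\delta_i\in\baire$ with $f_\beta\leq^*M^\delta_i$ for each of the countably many $\beta\in W_\delta(v^\delta_i)$. For $(n,m)\in y^\delta_i$, put
  \[
    \tau^\delta_i(n,m)=r^\delta_i(n,m)+M^\delta_i(n).
  \]

  Suppose that $\Psi$ is a trivialization of $\Phi^\tau$, and let $b$ be a bound for $\Psi$. There is $\delta\in S^2_1$ such that $b(v^\delta_i)\in W_\delta(v^\delta_i)$ for uncountably many $i$. For each such $i$ we have $\|\psi_{v^\delta_i}\|\leq^*M^\delta_i$. By Lemma \ref{lem: prescribe}(2),
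  \[
    \psi_\delta(x)=\tau^\delta_i(x)+\psi_{v^\delta_i}(x)\geq r^\delta_i(x)
  \]
  for almost all $x\in y^\delta_i$. This contradicts the choice of the $r^\delta_i$.
\end{proof}

By Theorem \ref{thm: final}, a positive answer to the following purely combinatorial question would settle the remaining case of Question~1.

\begin{question}
  Is the conclusion of Theorem \ref{thm: guess} provable in $\ZFC$?
\end{question}

Finally, all of our constructions depend on the availability of arbitrarily large values, so they say nothing about finite coefficients.

\begin{question}
  Do Theorems A and B hold with $\A[\Z/2\Z]$ in place of $\A$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ban_cohen}
N.~Bannister, \emph{Additivity of derived limits in the Cohen model}, arXiv:2302.07222.

\bibitem{ban_wd}
N.~Bannister, \emph{Nonvanishing higher derived limits without $w\diamondsuit_{\omega_1}$}, J. Symb. Log. (2025), arXiv:2506.14183.

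\bibitem{bbm}
N.~Bannister, J.~Bergfalk, and J.~T. Moore, \emph{On the additivity of strong homology for locally compact separable metric spaces}, Israel J. Math. \textbf{255} (2023), arXiv:2008.13089.

\bibitem{bm}
N.~Bannister and J.~T. Moore, \emph{Merging $\lim^1\mathbf{A}\neq0$ with other nonvanishing constructions}, arXiv:2607.03995.

\bibitem{bergfalk}
J.~Bergfalk, \emph{Strong homology, derived limits, and set theory}, Fund. Math. \textbf{236} (2017), 71--82.

\bibitem{bhlh}
J.~Bergfalk, M.~Hru\v{s}\'ak, and C.~Lambie-Hanson, \emph{Simultaneously vanishing higher derived limits without large cardinals}, J. Math. Log. \textbf{23} (2023), 2250019.

\bibitem{blh}
J.~Bergfalk and C.~Lambie-Hanson, \emph{Simultaneously vanishing higher derived limits}, Forum Math. Pi \textbf{9} (2021), e4.

\bibitem{br}
A.~M. Brodsky and A.~Rinot, \emph{Distributive Aronszajn trees}, Fund. Math. \textbf{245} (2019), 217--291.

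\bibitem{casarosa}
M.~Casarosa, \emph{Nonvanishing derived limits from $\clubsuit$-type principles}, arXiv:2609.03038.

\bibitem{clh}
M.~Casarosa and C.~Lambie-Hanson, \emph{Simultaneously nonvanishing higher derived limits}, Adv. Math. \textbf{500} (2026), 111076.

\bibitem{cs}
D.~Clausen and P.~Scholze, \emph{Analytic stacks}, lecture course, IH\'ES and Bonn, 2023--2024.

\bibitem{dsv}
A.~Dow, P.~Simon, and J.~E. Vaughan, \emph{Strong homology and the proper forcing axiom}, Proc. Amer. Math. Soc. \textbf{106} (1989), 821--828.

\bibitem{ir}
T.~Inamdar and A.~Rinot, \emph{Was Ulam right? I: Basic theory and subnormal ideals}, Topology Appl. \textbf{323} (2023), 108287.

\bibitem{mp}
S.~Marde\v{s}i\'c and A.~V. Prasolov, \emph{Strong homology is not additive}, Trans. Amer. Math. Soc. \textbf{307} (1988), 725--744.

\bibitem{mr}
E.~C. Milner and R.~Rado, \emph{The pigeon-hole principle for ordinal numbers}, Proc. London Math. Soc. (3) \textbf{15} (1965), 750--768.

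\bibitem{tod_pairs}
S.~Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\bibitem{tod_partition}
S.~Todorcevic, \emph{Partition problems in topology}, Contemp. Math., vol.~84, Amer. Math. Soc., 1989.

\bibitem{tod_gaps}
S.~Todorcevic, \emph{Analytic gaps}, Fund. Math. \textbf{150} (1996), 55--66.

\bibitem{vv}
B.~Veli\v{c}kovi\'c and A.~Vignati, \emph{Non-vanishing higher derived limits}, Commun. Contemp. Math. \textbf{26} (2024), 2350031.

\end{thebibliography}

\end{document}
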